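\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Fact}[Th]{Fact}
\theoremstyle{definition}
\newtheorem{Nota}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\tpi}{2\pi\sqrt{-1}}

\begin{document}

\title[Twisted period relations for $F_C$]
{A short proof of the twisted period relations\\
for Lauricella's hypergeometric function $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goto's twisted period relations for Lauricella's $F_C$,
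under the original assumptions on the parameters.
The quadratic relations among the series follow from the residue theorem in one variable.
The relations among the periods follow from integration by parts,
together with the observation that the $2^m$ twisted cycles have disjoint supports.
The cohomology intersection numbers are then obtained as a consequence.
No vanishing theorem, Euler characteristic or blow-up is used.
\end{abstract}

\maketitle

\section{Introduction}
For complex parameters $a,b$ and $c=(c_1,\ldots,c_m)$, Lauricella's $F_C$ is the power series
$$
F_C(a,b,c;x)=\sum_{n\in\Z_{\geq0}^m}\frac{(a)_{|n|}(b)_{|n|}}{(c)_n\,n!}\,x^n
$$
in $x=(x_1,\ldots,x_m)$. Here $(a)_d=a(a+1)\cdots(a+d-1)$, $|n|=\sum n_k$,
$(c)_n=\prod(c_k)_{n_k}$ and $n!=\prod n_k!$.
It is holomorphic on $D_C=\{\sum\sqrt{|x_k|}<1\}$.
Near the origin, its system of differential equations has $2^m$ independent solutions,
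each a power function times an $F_C$.

Goto \cite{G} attached a twisted cycle to each of these solutions
and proved twisted period relations for these cycles.
When written out, they are two quadratic relations among series $F_C$.
The case $m=2$ is treated by Goto and Matsumoto \cite{GM}.
In \cite{G}, the orthogonality of the cycles is deduced from their correspondence
with the local solutions, by an argument of \cite{GM}.
The dimension of the twisted homology group is found from Cho's vanishing theorem \cite{Cho}
and the theorem of Dimca and Papadima \cite{DP} on gradient maps.
The intersection numbers of cocycles are computed by iterated blow-ups
and Matsumoto's formula \cite{M}.
Later, Matsubara-Heo \cite{MH} expanded cohomology intersection numbers in series
for GKZ systems with a unimodular triangulation,
using $D$-modules and rapid decay homology.

In this paper we prove both main theorems of \cite{G} without these tools;
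see Theorems \ref{cycles} and \ref{TPR}.
We quote only the algebraic de Rham theorem, Poincar\'e duality,
and the classical formulas for a single simplex.
They are stated in Section \ref{section-review}.

The idea is to reverse the order of the argument.
We prove the quadratic relations first, directly from the series:
each Taylor coefficient is a sum of residues, which vanishes for reasons of degree
(apart from one constant term).
This is a version in $m$ variables of the method by which
Feng, Kuznetsov and Yang \cite{FKY}, following a suggestion of Ismail,
proved duality relations of the type found by Beukers and Jouhet \cite{BJ}.
A reader who wants only the identities among the series can stop after Section \ref{section-series}.

It remains to interpret them as period relations.
The cycles and the termwise evaluation of their periods are Goto's, and we include both.
As in \cite{MH}, we view each cycle as a cycle of a degenerate integrand.
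Different cycles have disjoint supports, so the intersection matrix is diagonal.
Since it is also invertible, an \emph{upper} bound for the dimension of one cohomology group
is all that is needed. We obtain it by integration by parts.
The first step of this reduction adapts Dwork's contiguity argument,
as presented by Beukers \cite[Section 2]{B}.
The quadrics in its last step also appear, as principal symbols,
in the rank computation of \cite[Section 4]{BFGMT}.

As in \cite{G}, the standing assumption is
\begin{equation}\label{assumption}
c_1,\ldots,c_m\notin\Z,\qquad
a-\sum_{i\in I}c_i,\ \ b-\sum_{i\in I}c_i\notin\Z
\quad\text{for all } I\subset\{1,\ldots,m\}.
\end{equation}
We also take $m\geq2$. This is used only for (\ref{Q2}) and its consequence
$I_c(\vph,\vph')=0$. It is necessary there, and is tacit in \cite{G}:
for $m=1$ the sum in (\ref{Q2}) has constant term $c_1-1$.

\section{Local solutions and quadratic relations}\label{section-series}
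In this section we prove the two identities among the series.

\begin{Nota}
The letter $I$ denotes a subset of $[m]=\{1,\ldots,m\}$, and $J$ its complement.
Unless stated otherwise, the indices $i$, $j$, $k$ run over $I$, $J$, $[m]$, respectively.
We put
$$
\la_k=1-c_k,\qquad a_I=a+\sum_i\la_i,\qquad b_I=b+\sum_i\la_i .
$$
The vector $c^I$ has entries $c^I_i=2-c_i$ and $c^I_j=c_j$, and
$\check c^I=(2,\ldots,2)-c^I$. We write
\begin{gather*}
F_I=F_C(a_I,b_I,c^I;x),\\
F_I^\vee=F_C(2-a_I,-b_I,\check c^I;x),\qquad
F_I'=F_C(2-a_I,1-b_I,\check c^I;x).
\end{gather*}
The local solutions mentioned above are $f_I=\prod_ix_i^{\la_i}\cdot F_I$. Finally, let
$$
T=\sum_{\emptyset\neq I^{(1)}\subsetneq\cdots\subsetneq I^{(m-1)}\subsetneq[m]}\
\prod_{r=1}^{m-1}\frac1{b_{I^{(r)}}} .
$$
\end{Nota}

\begin{Prop}\label{quadratic}
On $D_C$ we have
\begin{align}
Q&:=\sum_I(-1)^{|I|}\,\frac{1-a_I}{b_I}\,F_IF_I^\vee
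 =\frac{(1-a+b)\prod_k\la_k}{b\,b_{[m]}}\;T, \label{Q1}\\
Q'&:=\sum_I(-1)^{|I|}\,(a_I-1)\,F_IF_I'=0. \label{Q2}
\end{align}
\end{Prop}

\begin{proof}
Fix $N\in\Z_{\geq0}^m$ and put $D=|N|$. The polynomial
$W_k(z)=\prod_{l=0}^{N_k}(z-l)(z-\la_k-l)$ has $2N_k+2$ simple roots.
For a polynomial $P$ in $m$ variables, set
$$
L(P)=\sum_{W_1(\zeta_1)=\cdots=W_m(\zeta_m)=0}\frac{P(\zeta)}{\prod_kW_k'(\zeta_k)} .
$$
The residues of $z^e/W_k(z)$ add up to zero if $0\leq e\leq2N_k$.
A monomial of degree less than $2D+m$ has degree at most $2N_k$ in some $\zeta_k$. Hence
\begin{equation}\label{vanish}
L(P)=0\quad\text{if}\quad\deg P<2D+m .
\end{equation}

The points $\zeta$ in the sum correspond bijectively to the triples $(I,n,n')$ with
$n,n'\in\Z_{\geq0}^m$ and $n+n'=N$, by $\zeta_i=\la_i+n_i$ and $\zeta_j=n_j$.
The same triples index the contributions to the coefficient of $x^N$ in $Q$ or $Q'$,
where $x^n$ is taken from the first series and $x^{n'}$ from the second.
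Put $d=|n|$, $d'=|n'|$ and $\sigma=\sum_k\zeta_k$, so that
$a+\sigma=a_I+d$ and $b+\sigma=b_I+d$. Listing the factors on each side, we find
\begin{align*}
\prod_kW_k'(\zeta_k)&=(-1)^{|I|}\prod_k(-\la_k)\cdot n!\,n'!\,(c^I)_n(\check c^I)_{n'},\\
(a_I-1)(a_I)_d(2-a_I)_{d'}&=(-1)^{d'}\textstyle\prod_{l=1}^{D+1}(a+\sigma-l),\\
(b_I)_d(1-b_I)_{d'}&=(-1)^{d'}\textstyle\prod_{l=1}^{D}(b+\sigma-l),\\
(b_I)_d(-b_I)_{d'}/b_I&=(-1)^{d'}\textstyle\prod_{l=1}^{D-1}(b+\sigma-l)\qquad(D\geq1).
\end{align*}
Therefore the coefficient of $x^N$ in $Q'$ is
$$
\prod_k(-\la_k)\cdot L\Bigl(\,\prod_{l=1}^{D+1}(a+\sigma-l)\prod_{l=1}^{D}(b+\sigma-l)\Bigr).
$$
For $D\geq1$, the coefficient in $-Q$ is the same expression with the last product ending at $D-1$.
The degrees are $2D+1$ and $2D$. By (\ref{vanish}), $Q'=0$ and $Q$ is constant.

To find the constant, put $S_K=\sum_{I\subset K}(-1)^{|I|}/b_I$ for $K\subset[m]$.
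Note that $\sum_{I\subset K}(-1)^{|I|}=0$ for $K\neq\emptyset$.
Since $1-a_I=(1-a+b)-b_I$, this gives $Q(0)=(1-a+b)S_{[m]}$. It also gives
$$
b_KS_K=\sum_{I\subset K}(-1)^{|I|}\frac{b_K-b_I}{b_I}=\sum_{k\in K}\la_kS_{K\setminus\{k\}}
\qquad(K\neq\emptyset).
$$
Iterating down to $S_\emptyset=1/b$, we get $S_{[m]}=T\prod_k\la_k/(b\,b_{[m]})$.
\end{proof}

\section{Twisted homology and cohomology groups}\label{section-review}
We fix the setting and state the general facts that we use.
Our reference for the definitions is \cite[Chapter 2]{AK}.

For small positive $x_1,\ldots,x_m$, put $A=1-a_{[m]}=\sum c_k-a-m+1$ and
\begin{gather*}
v=1-\sum_kt_k,\qquad w=1-\sum_k\frac{x_k}{t_k},\qquad
M=\{t\in(\C^*)^m\mid vw\neq0\},\\
u=\prod_kt_k^{\la_k}\cdot v^Aw^{-b},\qquad
\Omega=\frac{dt_1\wedge\cdots\wedge dt_m}{t_1\cdots t_m},\qquad
\vph=\frac{\Omega}{v},\qquad\vph'=\frac{\Omega}{vw}.
\end{gather*}
These are the $M,u,\vph,\vph'$ of \cite{G}, where $w$ denotes our $t_1\cdots t_mw$.
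The substitution
\begin{equation}\label{dual}
(a,b,c_k)\longmapsto(2-a,\,-b,\,2-c_k)
\end{equation}
preserves (\ref{assumption}), and turns $u$ into $u^{-1}$ and $F_I$ into $F_I^\vee$.

A twisted cycle for $u$ is a finite linear combination of $m$-simplexes in $M$,
each loaded with a branch of $u$, whose boundary is zero.
The intersection number $I_h(C,C^\vee)$ of cycles for $u$ and $u^{-1}$ is the sum of
the local topological intersection numbers, weighted by the products of the coefficients
and of the loaded branches.
We orient $\C^m$ by the coordinates
$(\operatorname{Re}t_1,\ldots,\operatorname{Re}t_m,\operatorname{Im}t_1,\ldots,\operatorname{Im}t_m)$.
Then $I_h$ is multiplicative for direct products, and the signs agree with \cite{G}.
The opposite orientation would change the signs of both $I_h$ and the form $I_c$ below.

Let $\om=d\log u$ and $\na_{\pm\om}=d\pm\om\wedge$.
We write $H^m(M,\na_{\pm\om})$ for the cohomology of smooth forms,
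and $H^m_c(M,\na_{\pm\om})$ for that of forms with compact support.
The next two facts need no condition on the exponents.

\begin{Fact}[Algebraic de Rham theorem, {\cite[II.6]{D}}]\label{deRham}
Every class in $H^m(M,\na_{\pm\om})$ is represented by a form $f\Omega$ with
$f\in\C[t_1^{\pm1},\ldots,t_m^{\pm1},v^{-1},w^{-1}]$.
\end{Fact}

\begin{Fact}[Poincar\'e duality, {\cite[Chapter 2]{AK}}]\label{PD}
The pairing $\int_M\eta\wedge\psi'$ of $H^m_c(M,\na_\om)$ with $H^m(M,\na_{-\om})$ is perfect.
Every twisted cycle $C^\vee$ for $u^{-1}$ has a dual class $\eta\in H^m_c(M,\na_\om)$, which satisfies
$$
\int_M\eta\wedge\psi'=\int_{C^\vee}u^{-1}\psi',\qquad \int_Cu\,\eta=I_h(C,C^\vee)
$$
for all $\psi'\in H^m(M,\na_{-\om})$ and all twisted cycles $C$ for $u$.
\end{Fact}

We shall prove that the natural map $H^m_c(M,\na_\om)\to H^m(M,\na_\om)$ is bijective.
With $\jmath$ denoting its inverse, the intersection form on cohomology is
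$I_c(\psi,\psi')=\int_M\jmath(\psi)\wedge\psi'$.

For $\mu=(\mu_0,\ldots,\mu_r)$ whose entries and sum are not integers, put
$$
\B(\mu)=\frac{\prod_l\Ga(\mu_l)}{\Ga(\sum_l\mu_l)},\qquad
H(\mu)=\frac{1-e^{\tpi\sum_l\mu_l}}{\prod_l(1-e^{\tpi\mu_l})} .
$$
The reflection formula $\Ga(z)\Ga(-z)=-\pi/(z\sin\pi z)$ gives
\begin{equation}\label{reflection}
\frac{\B(\mu)\B(-\mu)}{H(\mu)}=(\tpi)^r\,\frac{\sum_l\mu_l}{\prod_l\mu_l}.
\end{equation}
On $\C^r$, let $s_0=1-s_1-\cdots-s_r$. Let $\tau(\mu)$ be the usual regularization
\cite[Section 3.2.4]{AK} of the simplex $\{s_0,\ldots,s_r>0\}$ loaded with $\prod_ls_l^{\mu_l}$.
Its support is a compact subset of $\{s_0\cdots s_r\neq0\}$ independent of $\mu$,
and its coefficients depend only on $\mu$ modulo $\Z^{r+1}$. For $r=0$ it is a point.

\begin{Fact}[Dirichlet's integral \cite{AK}; Kita and Yoshida \cite{KY}]\label{simplex}
$$
\int_{\tau(\mu)}\prod_{l=0}^rs_l^{\mu_l-1}\,ds_1\wedge\cdots\wedge ds_r=\B(\mu),\qquad
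I_h(\tau(\mu),\tau(-\mu))=H(\mu).
$$
\end{Fact}

\section{Twisted cycles and their intersection numbers}
In this section we describe Goto's cycles and compute their periods and intersection numbers.

On $\C^m$ with coordinates $s_1,\ldots,s_m$, put
$$
v_I=1-\sum_js_j,\qquad w_I=1-\sum_is_i,\qquad
u_I=w_I^{-b}\prod_is_i^{-\la_i}\cdot v_I^A\prod_js_j^{\la_j}.
$$
The exponent vectors $\mu_I=(-b,(-\la_i)_i)$ and $\mu_I'=(A,(\la_j)_j)$
have sums $-b_I$ and $1-a_I$.
Let $\tau_I=\tau(\mu_I)\times\tau(\mu_I')$, oriented by $(s_1,\ldots,s_m)$.
It is a twisted cycle for $u_I$.
Fix $0<\vep<1/m$ such that the support of every $\tau_I$ lies in the corresponding open set
$$
U_I=\{s\in\C^m\mid |s_1|,\ldots,|s_m|,|v_I|,|w_I|>\vep\},
$$
and assume from now on that $0<x_k<\vep^2/m$.

Define $\iota_I$ on $U_I$ by $t_i=x_i/s_i$ and $t_j=s_j$. Then
$$
\iota_I^*v=v_I(1-X),\quad \iota_I^*w=w_I(1-Y),\qquad
X=\sum_i\frac{x_i}{s_iv_I},\quad Y=\sum_j\frac{x_j}{s_jw_I}.
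$$
Every term of $X$ and $Y$ has absolute value less than $1/m$ on $U_I$.
So $\iota_I$ is an open embedding of $U_I$ into $M$, and
\begin{equation}\label{pullback}
\iota_I^*u=u_I\cdot\rho_I,\qquad \rho_I=\prod_ix_i^{\la_i}\cdot(1-X)^A(1-Y)^{-b},
\end{equation}
where $\rho_I$, taken with principal values, is single-valued and nonzero on $U_I$.
Multiplying the loaded branches by $\rho_I$ makes $\tau_I$ a twisted cycle for $\iota_I^*u$. We set
$$
\De_I=(-1)^{|I|}(\iota_I)_*\tau_I ,
$$
and let $\De_I^\vee$ be the cycle for $u^{-1}$ obtained from it by (\ref{dual}).
These are the cycles of \cite[Section 4]{G}.
Part (i) below is the first main theorem of that paper.

\begin{Th}\label{cycles}
\begin{enumerate}[\rm(i)]
\item The cycle $\De_I$ corresponds to the local solution $f_I$:
$$
\int_{\De_I}u\vph=
\frac{\Ga(A)\,\Ga(1-b)\prod_i\Ga(c_i-1)\prod_j\Ga(1-c_j)}{\Ga(1-a_I)\,\Ga(1-b_I)}\;f_I .
$$
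\item We have $I_h(\De_I,\De_K^\vee)=0$ for $I\neq K$, and
$I_h(\De_I,\De_I^\vee)=H(\mu_I)H(\mu_I')\neq0$.
\end{enumerate}
\end{Th}

\begin{proof}
(i) We have $\iota_I^*\Omega=(-1)^{|I|}ds_1\wedge\cdots\wedge ds_m/(s_1\cdots s_m)$,
and this sign cancels the one in $\De_I$.
Write $n_I=\sum_in_i$ and $n_J=\sum_jn_j$. The expansion
$$
(1-X)^{A-1}(1-Y)^{-b}=\sum_n\frac{(1-A)_{n_I}(b)_{n_J}}{n!}\,
\frac{x^n}{s^n\,v_I^{n_I}\,w_I^{n_J}}
$$
converges uniformly on the support of $\tau_I$.
By Fact \ref{simplex}, the integral is $\prod_ix_i^{\la_i}$ times the series
whose coefficient of $x^n$ is
$$
\frac{(1-A)_{n_I}(b)_{n_J}}{n!}\cdot
\frac{\Ga(1-b-n_J)\prod_i\Ga(-\la_i-n_i)}{\Ga(1-b_I-|n|)}\cdot
\frac{\Ga(A-n_I)\prod_j\Ga(\la_j-n_j)}{\Ga(1-a_I-|n|)} .
$$
Apply $\Ga(z-l)=(-1)^l\Ga(z)/(1-z)_l$ to each Gamma factor.
The signs cancel, and so does $(1-A)_{n_I}(b)_{n_J}$.
What remains is the stated constant times $(a_I)_{|n|}(b_I)_{|n|}/((c^I)_n\,n!)$.

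(ii) On $\iota_I(U_I)$ we have $|t_i|<\vep<|t_j|$ for all $i\in I$ and $j\in J$.
Hence the sets $\iota_I(U_I)$ are pairwise disjoint, and $\De_I$ does not meet $\De_K^\vee$ for $I\neq K$.
The self-intersection number can be computed inside $U_I$.
There the factors $\rho_I$ and $\rho_I^{-1}$ cancel, as do the two signs $(-1)^{|I|}$.
Fact \ref{simplex} gives $H(\mu_I)H(\mu_I')$, which is nonzero because $a_I,b_I\notin\Z$.
\end{proof}

\section{Generators of twisted cohomology groups}
In this section we bound the dimension of the top cohomology group. Put $x_0=1$ and
$$
y_0=\frac1v,\quad y_k=-\frac{t_k}{v},\qquad
z_0=\frac1w,\quad z_k=-\frac{x_k}{t_kw}\qquad(1\leq k\leq m).
$$
These functions satisfy
\begin{equation}\label{yz}
\sum_{k=0}^my_k=\sum_{k=0}^mz_k=1,\qquad y_kz_k=x_k\,y_0z_0\quad(0\leq k\leq m).
\end{equation}

\begin{Prop}\label{span}
The $2^m$ forms $\prod_{i\in I}y_i\cdot\Omega$ span $H^m(M,\na_\om)$.
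They also span $H^m(M,\na_{-\om})$.
\end{Prop}

\begin{proof}
By (\ref{dual}) it suffices to treat $\na_\om$.
Write $f\equiv g$ if $f\Omega$ and $g\Omega$ are cohomologous.
Call a constant multiple of $t^\nu v^{-p}w^{-q}$, with $\nu\in\Z^m$ and $p,q\in\Z_{\geq0}$, a \emph{term}.
By Fact \ref{deRham}, the terms span the cohomology group.
For a term $f$, the relation $u^{-1}t_k\,\partial(uf)/\partial t_k\equiv0$ reads
\begin{equation}\label{IBP}
(A-p)fy_k+(b+q)fz_k+(\la_k+\nu_k)f\equiv0 .
\end{equation}
This also holds for $k=0$ if we put $\la_0=a-b-1$ and $\nu_0=p-q-\nu_1-\cdots-\nu_m$,
because the $m+1$ left-hand sides then add up to zero by (\ref{yz}).

\smallskip
\emph{Step 1: reduction to $R=\C[y_0,\ldots,y_m,z_0,\ldots,z_m]$.}
Summing (\ref{IBP}) over a subset $K\subset\{0,\ldots,m\}$ and using $\sum_{k=0}^my_k=1$, we get
\begin{equation}\label{facet}
\Bigl(A-p+\sum_{k\in K}(\la_k+\nu_k)\Bigr)f\equiv
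(A-p)\sum_{k\notin K}fy_k-(b+q)\sum_{k\in K}fz_k .
\end{equation}
Modulo $\Z$, the coefficient on the left is $-a_{[m]\setminus K}$ if $0\notin K$,
and $-b_{[m]\setminus K}$ if $0\in K$. It is nonzero by (\ref{assumption}).

Let $f$ be a term, and $g$ a product of distinct letters among $y_0,\ldots,y_m,z_0,\ldots,z_m$.
We show, by descending induction on the number of letters,
that $fg$ is congruent to an element of $fy_0z_0R$.
If $g$ contains a pair $y_k,z_k$, this follows from (\ref{yz}).
Otherwise apply (\ref{facet}) to the term $fg$, with $K=\{k\mid y_k\text{ occurs in }g\}$.
None of the letters on the right occurs in $g$, so the induction hypothesis applies.

Taking $g=1$ and iterating, we see that $f$ is congruent to an element of $f(y_0z_0)^eR$ for every $e\geq0$.
For large $e$ this set lies in $R$, since $t_ky_0=-y_k$ and $t_k^{-1}z_0=-z_k/x_k$.

\smallskip
\emph{Step 2: reduction to $\C[y_1,\ldots,y_m]$.}
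Since $b+q\neq0$, the relation (\ref{IBP}) removes the letters $z_k$ one at a time.
We then substitute $y_0=1-y_1-\cdots-y_m$.

\smallskip
\emph{Step 3: reduction to squarefree monomials.}
Let $f$ be a monomial of degree $d-2$ in $y_1,\ldots,y_m$, and let $1\leq k\leq m$.
Take (\ref{IBP}) for the term $fy_k$ and the index $k$,
and subtract $x_k$ times (\ref{IBP}) for the term $fy_0$ and the index $0$.
The letters $z$ cancel by (\ref{yz}). Dividing by $A-d+1\neq0$, we obtain
\begin{equation}\label{square}
fy_k^2\equiv x_k\,f\cdot(y_1+\cdots+y_m)^2+(\text{a polynomial in $y$ of degree}<d).
\end{equation}
Suppose that a nonzero linear form on $H^m(M,\na_\om)$ kills all squarefree monomials,
and write $\ell(g)$ for its value on $g\Omega$.
Let $d$ be the least degree of a monomial in $y_1,\ldots,y_m$ not killed by $\ell$.
Among the monomials of degree $d$, choose one that maximizes $|\ell|$.
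It has the form $fy_k^2$, and (\ref{square}) gives
$|\ell(fy_k^2)|\leq m^2x_k\,|\ell(fy_k^2)|$.
This is impossible, since $m^2x_k<1$.
\end{proof}

\section{Twisted period relations}
We now obtain the second main theorem of \cite{G},
together with the values of the intersection numbers that occur in it. Put
$$
g_I=\int_{\De_I}u\vph,\qquad
g_I^\vee=\int_{\De_I^\vee}u^{-1}\vph,\qquad
h_I^\vee=\int_{\De_I^\vee}u^{-1}\vph',\qquad
\kappa=\frac{(\tpi)^m}{A\prod_k\la_k}.
$$

\begin{Th}[Twisted period relations]\label{TPR}
The natural map $H^m_c(M,\na_\om)\to H^m(M,\na_\om)$ is bijective, and
\begin{equation}\label{TPR12}
I_c(\vph,\vph)=\sum_I\frac{g_I\,g_I^\vee}{I_h(\De_I,\De_I^\vee)},\qquad
I_c(\vph,\vph')=\sum_I\frac{g_I\,h_I^\vee}{I_h(\De_I,\De_I^\vee)} .
\end{equation}
The right-hand sides equal $\kappa bQ$ and $-\kappa Q'$, and the left-hand sides are
\begin{equation}\label{Ic}
I_c(\vph,\vph)=(\tpi)^m\Bigl(\frac1A+\frac1{b_{[m]}}\Bigr)T,\qquad I_c(\vph,\vph')=0 .
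\end{equation}
Thus the relations (\ref{TPR12}), divided by $\kappa b$ and $-\kappa$,
are the quadratic relations (\ref{Q1}) and (\ref{Q2}).
\end{Th}

\begin{proof}
Write $H_I=I_h(\De_I,\De_I^\vee)$, and let $\eta_I\in H^m_c(M,\na_\om)$ be the dual class of $\De_I^\vee$.
By Fact \ref{PD} and Theorem \ref{cycles} (ii), the integral $\int_{\De_K}u\,\eta_I$
is $H_I\neq0$ for $K=I$ and is zero otherwise.
So the $2^m$ classes $\eta_I$ are linearly independent, even in $H^m(M,\na_\om)$.
By Proposition \ref{span} and Fact \ref{PD}, both $H^m(M,\na_\om)$ and $H^m_c(M,\na_\om)$
have dimension at most $2^m$.
Hence the $\eta_I$ form a basis of each, the natural map is bijective, and
$$
\jmath(\vph)=\sum_I\frac{g_I}{H_I}\,\eta_I .
$$
Taking the exterior product with $\vph$ or $\vph'$ and integrating over $M$ gives (\ref{TPR12}).
(This last step is the general mechanism of Cho and Matsumoto \cite{CM}.)

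Next put $\B_I^\pm=\B(\pm\mu_I)\B(\pm\mu_I')$.
We apply Theorem \ref{cycles} (i) three times: with the given parameters,
with the parameters (\ref{dual}), and with $(2-a,1-b,2-c_k)$.
The last choice has the same underlying chain as the second, and its integrand is $u^{-1}\vph'$. We get
$$
g_I=\frac{b}{b_I}\B_I^+F_I\prod_ix_i^{\la_i},\quad
g_I^\vee=\frac{b}{b_I}\B_I^-F_I^\vee\prod_ix_i^{-\la_i},\quad
h_I^\vee=\B_I^-F_I'\prod_ix_i^{-\la_i} .
$$
By (\ref{reflection}),
$$
\frac{\B_I^+\B_I^-}{H_I}
=(\tpi)^m\,\frac{b_I}{b\prod_i(-\la_i)}\cdot\frac{1-a_I}{A\prod_j\la_j}
=\kappa\,(-1)^{|I|}(1-a_I)\,\frac{b_I}{b}.
$$
Hence the two sums in (\ref{TPR12}) are $\kappa bQ$ and $-\kappa Q'$.
Since $A+b_{[m]}=1-a+b$, Proposition \ref{quadratic} now yields (\ref{Ic}).
\end{proof}

\begin{Rem}
The proof shows that $\dim H^m(M,\na_\om)=2^m$.
So the forms in Proposition \ref{span} are a basis of the twisted cohomology group,
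and the cycles $\De_I$ are a basis of its dual, the twisted homology group.
\end{Rem}

\end{document}
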